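\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}

\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{A short proof of the strongest Tits alternative for tubular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem that a tubular group with maximal
edge inclusions has a finite index subgroup, every subgroup of which is free
abelian or maps onto a non abelian free group. The only obstruction is a pair
of distinct conjugate elements in a vertex group, and a congruence condition
on $2\times 2$ matrices removes it. We also give short proofs of his
results that tubular free by cyclic groups virtually have this property and
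act freely on CAT(0) cube complexes. For the Gersten group our subgroup
has index 3, which is best possible.
\end{abstract}

\section{Introduction}

Many groups of geometric interest have the feature that each subgroup is
either small or contains the free group $F_2$. It is much rarer to be able to
obtain $F_2$ as a quotient. Following Antol\'{\i}n and Minasyan \cite{am},
a group satisfies the \emph{strongest Tits alternative} if each of its
subgroups, finitely generated or not, is torsion free abelian or maps onto
$F_2$. They proved this for right angled Artin groups, so it holds virtually
in every virtually special group.

Button \cite{but} found further examples among the \emph{tubular} groups,
which are the fundamental groups of finite graphs of groups with $\Z^2$
vertex groups and $\Z$ edge groups. As in \cite{hww}, we call a tubular
group \emph{primitive} if each edge group is a maximal cyclic subgroup of the
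vertex groups at both its ends. The main result, \cite{but} Theorem 3.7,
is that a primitive tubular group $G$ has a finite index subgroup $H$ such
that every $S\leq H$ maps onto $F_2$ or is isomorphic to $1$, $\Z$ or
$\Z^2$. This applies to Gersten's group \cite{ger}, which is not virtually
special.

The only earlier proof that we know of is the original one. It contracts
edges in the graph of groups for $S$ according to the ranks of the
stabilisers, and builds surjections to $F_2$ for the various configurations
which result. Two configurations remain. These are excluded by passing to
the mod 2 homology cover of the graph for $G$ and making a separate parity
argument for each.

Section 2 contains a complete new proof, using only basic Bass--Serre theory
\cite{ser}. We ask just one thing of $H$: distinct elements of a vertex
stabiliser should not be conjugate in $H$. Proposition \ref{cong}
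achieves this with the kernel of a homomorphism $G\rightarrow GL_2(\Z/n)$,
so no parity argument is needed. Then in Theorem \ref{main} we obtain
$F_2$ by cutting the graph for $S$ along a single edge. Nothing is
contracted, and infinite graphs need no separate treatment.

From \cite{but} we keep the division into cases by the number of circuits
in the graph for $S$, and the idea of extending homomorphisms to $\Z$ across a
tree. Antol\'{\i}n and Foniqi (\cite{af} Section 5) also use
these ideas, to map groups acting on trees with free abelian stabilisers onto
$F_2$ when the quotient graph is not a circle. The circle is the case where
our condition on $H$ is needed. Lemma \ref{aff} is a small integral
version of a construction for graphs of abelian groups used by
Gandini, Meinert and R\"uping \cite{gmr}. Reduction of the vertex groups
modulo $n$ appears in the proof by Hoda, Wise and Woodhouse \cite{hww} that
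primitive tubular groups are residually finite. No result from these papers
is assumed.

The later sections are not needed for the main theorem. In Section 3 we
recover the two results of \cite{but} on tubular free by cyclic groups
mentioned in the abstract, replacing the inductive construction of equitable
sets by a formula. In Section 4 we show that our condition on $H$ is also
necessary, and that it holds for the particular subgroup used in \cite{but}.
Section 5 finds the least possible index in two examples.

\section{The strongest Tits alternative}

Let $G$ be a tubular group with underlying graph $\Gamma$. It is generated by
the vertex groups and a letter $t_e$ for each edge $e$, subject to the
relations
\[t_ec_et_e^{-1}=d_e,\]
along with $t_e=1$ for the edges of a maximal tree in $\Gamma$. Here $c_e$ and
$d_e$ are the two images of a generator of the edge group. We let $T$ be the
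Bass--Serre tree and write $G_v,G_e$ for the stabilisers of its vertices and
edges.

We say that a subgroup $H\leq G$ is \emph{fusion free} if any two elements of
$H$ which fix a common vertex of $T$ and are conjugate in $H$ are equal.
To find such a subgroup we let $G$ act on the plane.

\begin{lem} \label{aff}
If $G$ is a primitive tubular group then there is a homomorphism
$\rho:G\rightarrow\Z^2\rtimes GL_2(\Z)$ which maps every vertex stabiliser
isomorphically onto the translation subgroup $\Z^2$.
\end{lem}
\begin{proof}
The group $GL_2(\Z)$ is transitive on primitive vectors. So, working outwards
along the maximal tree, we can choose isomorphisms $\rho$ from the vertex
groups to $\Z^2$ such that $\rho(c_e)=\rho(d_e)$ for each edge $e$ of this
tree. For each remaining edge let $\rho(t_e)\in GL_2(\Z)$ be a matrix taking
$\rho(c_e)$ to $\rho(d_e)$. All relations of $G$ are then satisfied. Every
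vertex stabiliser is conjugate to a vertex group and $\Z^2$ is normal, so the
result follows.
\end{proof}

\begin{prop} \label{cong}
A primitive tubular group $G$ has a fusion free subgroup of finite index.
\end{prop}
\begin{proof}
Let $\lambda:G\rightarrow GL_2(\Z)$ be the linear part of $\rho$, so that
\begin{equation} \label{conj}
\rho(gxg^{-1})=\lambda(g)\rho(x)\in\Z^2
\end{equation}
whenever $g\in G$ and $x$ fixes a vertex. For a vertex $v$ of $T$, let
$E_v\subset G_v$ consist of all generators of stabilisers of edges at $v$.
This set is finite, because $G_v$ is abelian and has finitely many orbits of
edges at $v$. Choose $n$ so large that, for one vertex $v$ in each $G$-orbit,
the vectors in $\rho(E_v)$ are distinct modulo $n$. By (\ref{conj}) the same
then holds at every vertex. We take the finite index subgroup
\[H=\{h\in G:\lambda(h)\equiv I \bmod n\}.\]

Suppose that $h\in H$ and that $x$ and $y=hxh^{-1}$ both fix $v$. If $y=1$ or
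$h\in G_v$ then $x=y$. Otherwise $y\neq 1$ fixes the distinct vertices $v$ and
$hv$, hence also the path between them. The stabilisers of two consecutive
edges of this path are maximal cyclic subgroups of the same $\Z^2$ and both
contain $y$, so they are equal. Thus all edges of the path have the same
stabiliser $\langle z\rangle$. Now $z$ lies in $E_v$ and in $E_{hv}$, so
\[z,\ h^{-1}zh\in E_v.\]
By (\ref{conj}) the images under $\rho$ of these two elements are congruent
modulo $n$, so the elements are equal. Hence $h$ commutes with $z$ and with its
power $y$, giving $x=y$.
\end{proof}

Our surjections to $F_2$ will be assembled from homomorphisms to $\Z$ in one of
two standard ways.
\begin{itemize}
\item[(A)] If $\phi:A\rightarrow\Z$ and $\psi:B\rightarrow\Z$ are non zero and
both kill $C$, then $A*_CB$ maps onto $\phi(A)*\psi(B)\cong F_2$.
\item[(B)] If $\phi:A\rightarrow\Z$ is non zero and kills $c$ and $d$, then
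$\langle A,t\,|\,tct^{-1}=d\rangle$ maps onto
$\phi(A)*\langle t\rangle\cong F_2$.
\end{itemize}
The next lemma supplies these homomorphisms.

\begin{lem} \label{kill}
Let $A$ be the fundamental group of a possibly infinite tree of finitely
generated free abelian groups, where each edge group is a direct summand of both
adjacent vertex groups. Let $U\neq A$ be a direct summand of a vertex group
$A_v$. Then some non zero homomorphism $A\rightarrow\Z$ kills $U$. If
$U\neq A_v$ then it can be taken to be non zero on $A_v$.
\end{lem}
\begin{proof}
A homomorphism from a vertex group to $\Z$ extends over any subtree containing
that vertex. Indeed as we work outwards each new vertex is reached along a
single edge, and a homomorphism defined on a direct summand always extends. If
$U\neq A_v$, we apply this to a non zero homomorphism
$A_v\rightarrow A_v/U\rightarrow\Z$.

Now let $U=A_v\neq A$. There is an edge $e$ whose endpoint $w$ further from $v$
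has $A_w\neq A_e$, as otherwise induction on distance would put every vertex
group inside $A_v$. Take a non zero homomorphism $A_w\rightarrow\Z$ killing
$A_e$, extend it over the side of $e$ containing $w$, and use the zero
homomorphism on the side containing $v$.
\end{proof}

\begin{thm} \label{main}
Let $G$ be a primitive tubular group. Then $G$ has a finite index subgroup $H$
such that every subgroup $S$ of $H$ maps onto $F_2$ or is isomorphic to
$1$, $\Z$ or $\Z^2$. Indeed this alternative holds in every fusion free
subgroup $H$ of $G$.
\end{thm}
\begin{proof}
By Proposition \ref{cong} it is enough to prove the last sentence. The action
on $T$ expresses $S$ as the fundamental group of a graph of groups over the
possibly infinite graph $\Sigma=S\backslash T$. Its vertex groups are free
abelian of rank at most 2 and its edge groups are trivial or infinite cyclic.
Each edge group is a direct summand of the adjacent vertex groups, because
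$(S\cap G_v)/(S\cap G_e)$ embeds in $G_v/G_e\cong\Z$. As $S$ maps onto the free
group $\pi_1(\Sigma)$, we may assume that $\Sigma$ has at most one circuit.

\medskip
\noindent\emph{Suppose that $\Sigma$ is a tree.} Take a vertex group $S_v$ of
greatest rank. We are done if $S=S_v$. If not then, as in the last proof,
there is an edge $e$ whose endpoint $w$ further from $v$ has $S_w\neq S_e$.
Cutting along $e$ gives $S=A*_{S_e}B$ with $S_v\leq A$ and $S_w\leq B$. Since
\[\operatorname{rank}S_e<\operatorname{rank}S_w\leq\operatorname{rank}S_v,\]
neither $A$ nor $B$ equals $S_e$. So Lemma \ref{kill} and (A) show that $S$
maps onto $F_2$.

\medskip
\noindent\emph{Suppose that $\Sigma$ has exactly one circuit}, possibly a self
loop. Cut along an edge $e$ of the circuit, choosing one with trivial edge
group if there is one. Then
\[S=\langle A,t\,|\,tct^{-1}=d\rangle,\]
where $A$ is the fundamental group of the remaining tree of groups and $c,d$
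are the two images of a generator of $S_e$ (so $c=d=1$ if $S_e$ is trivial).

If $c=d$ then either $A=\langle c\rangle$, so that $S$ is $\Z$ or $\Z^2$, or
else $S$ maps onto $F_2$ by Lemma \ref{kill} and (B).

If $c\neq d$ then all edge groups on the circuit are non trivial, by the choice
of $e$. Moreover no vertex group of $A$ contains both $c$ and $d$, because $H$
is fusion free. Follow the rest of the circuit from the end of $e$ carrying $c$
to the end carrying $d$, and let $V$ be the first vertex group which is not
equal to $\langle c\rangle$. There is one, as the last does not contain $c$.
The edge group through which we enter $V$ is $\langle c\rangle$, since either
the edge is $e$ or its group is a non trivial summand of the preceding vertex
group $\langle c\rangle$. Thus $d\notin V$ and
\[\langle c\rangle\subsetneq V\subsetneq A.\]
Lemma \ref{kill}, applied to $\langle c\rangle$ and to $V$, gives two non zero
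homomorphisms $A\rightarrow\Z$ which kill $c$. They are linearly independent,
as only the second kills $V$. Some non trivial integer combination of them
kills $d$ too, so $S$ maps onto $F_2$ by (B).
\end{proof}

\noindent Note: the same proof works for free abelian vertex groups of any
ranks up to $r$, with maximal cyclic edge groups. We embed the vertex
groups as direct summands of $\Z^r$ in Lemma \ref{aff}, and the abelian
subgroups in Theorem \ref{main} are then free of rank at most $r$.

\section{Tubular free by cyclic groups}

In this section $G$ is a tubular group, not necessarily primitive, which is free
by cyclic. This means that there is a surjection $\chi:G\rightarrow\Z$ whose
kernel is free of finite rank. The three statements below are due to Button
(\cite{but}, see also \cite{can}).

\begin{lem} \label{edge}
The homomorphism $\chi$ is non zero on every vertex group and every edge group.
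\end{lem}
\begin{proof}
The free group $\ker\chi$ contains no vertex group. Suppose that it contains an
edge group $C$, and cut along this edge to write $G$ as $A*_CB$ or as an HNN
extension of $A$ over $C$. As $A$ and $B$ contain vertex groups, we can use the
restrictions of $\chi$ in (A) or (B). This gives a surjection
$G\rightarrow F_2$ through which $\chi$ factors. Hence $\ker\chi$ maps onto the
kernel of a surjection $F_2\rightarrow\Z$. This is a contradiction, as such a
kernel is not finitely generated.
\end{proof}

The reduction to the primitive case is now that of \cite{but} Proposition 3.1.

\begin{co}
A tubular free by cyclic group has a finite index subgroup which satisfies the
strongest Tits alternative.
\end{co}
\begin{proof}
Let $M>0$ be a common multiple of the non zero integers $\chi(c_e)$. The finite
index subgroup $G_0=\chi^{-1}(M\Z)$ is tubular through its action on $T$. Each
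of its edge stabilisers has a generator $z$ with $\chi(z)=M$, and such an
element is not a proper power in $G_0$. So $G_0$ is primitive and Theorem
\ref{main} applies.
\end{proof}

For cube complexes we need Wise's criterion. Fix a basis of each vertex group,
so that the determinant of two of its elements is defined. An \emph{equitable
set} consists of a finite family $X_v$ of non trivial elements of the group at
each vertex $v$ of $\Gamma$, generating a finite index subgroup of it, such that
\[\sum_{s\in X_v}|\det(c_e,s)|=\sum_{s\in X_w}|\det(d_e,s)|\]
for every edge $e$, where $v$ and $w$ are the ends of $e$ carrying $c_e$ and
$d_e$. By \cite{wis} Theorem 1.1, a tubular group acts freely on a CAT(0) cube
complex if and only if it has an equitable set.

\begin{thm}
A tubular free by cyclic group has an equitable set, and therefore acts freely
on a CAT(0) cube complex.
\end{thm}
\begin{proof}
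On the group at each vertex $v$ of $\Gamma$, choose a homomorphism $\psi_v$ to
$\Z$ which is linearly independent of $\chi$. By Lemma \ref{edge} there is an
integer $N>0$ such that $N|\chi(x)|\geq|\psi_v(x)|$ for all $v$ and all edge
group generators $x$ at $v$. Define $X_v=\{s_v^+,s_v^-\}$ by
\[\det(\,\cdot\,,s_v^{\pm})=N\chi\pm\psi_v.\]
These two elements are independent, and for an edge group generator $x$ at $v$
we have
\[|\det(x,s_v^+)|+|\det(x,s_v^-)|=2N|\chi(x)|.\]
As $\chi(c_e)=\chi(d_e)$, this is an equitable set.
\end{proof}

\section{Other finite index subgroups}

We return to a primitive tubular group $G$ and ask which subgroups could have
been used in Theorem \ref{main}.

\begin{prop} \label{iff}
A subgroup $H$ of $G$ satisfies the strongest Tits alternative if and only if it
is fusion free. If it does, and some vertex group contains $k$ distinct elements
which are conjugate in $G$, then $H$ has index at least $k$.
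\end{prop}
\begin{proof}
One direction is Theorem \ref{main}. Conversely let $x,h\in H$ be such that $x$
and $hxh^{-1}$ are distinct and fix a common vertex. Then $\langle x,h\rangle$
is not abelian. A surjection from it to $F_2$ would take $x,h$ to a free basis,
because $F_2$ is Hopfian. This is impossible as $x$ commutes with $hxh^{-1}$.

Now let $x_i=g_ixg_i^{-1}$, for $1\leq i\leq k$, be distinct elements of a
vertex group. If $H$ has index less than $k$ then $g_ig_j^{-1}\in H$ for some
$i\neq j$. Take $m>0$ with $x_j^m\in H$. Then $x_i^m$ and $x_j^m$ are distinct
and conjugate in $H$, so $H$ is not fusion free.
\end{proof}

The subgroup used in \cite{but} is the kernel $H_2$ of the natural map
$G\rightarrow H_1(\Gamma;\Z/2)$. It has index $2^b$, where $b$ is the first Betti
number of $\Gamma$. We can recover this bound too, by recasting Button's
parity arguments as a statement about double covers.

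\begin{prop} \label{two}
The subgroup $H_2$ is fusion free.
\end{prop}
\begin{proof}
As in the second paragraph of the proof of Proposition \ref{cong}, it is enough
to show that $z=h^{-1}zh$ whenever $h\in H_2$, $hv\neq v$ and all edges of the
path $p$ from $v$ to $hv$ have stabiliser $\langle z\rangle$.

Form the graph with vertices $(u,g)$, for $u$ a vertex of $T$ and $g\in E_u$, and
with edges $(e,g)$, for $e$ an edge of $T$ and $g$ a generator of $G_e$. If $e$
joins $u$ to $u'$ then $(e,g)$ joins $(u,g)$ to $(u',g)$. The group $G$ acts by
translation in the first coordinate and conjugation in the second. Let $\Omega$
be the quotient, with square brackets denoting orbits. Stabilisers are abelian,
so $[u,g]=[u,g']$ only if $g=g'$, and likewise for edges. Hence inverting the
second coordinate is a free involution of $\Omega$. It defines a double cover
$\Omega\rightarrow\overline{\Omega}$, where $\overline{\Omega}$ has exactly one
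edge for each edge of $\Gamma$.

The path $(p,z)$ projects to a path $q$ in $\Omega$ from $[v,z]$ to
$[hv,z]=[v,h^{-1}zh]$. As $h\in H_2$, the image of $p$ crosses each edge of
$\Gamma$ an even number of times. So the image of $q$ in $\overline{\Omega}$ is
zero as a mod 2 chain. It is therefore closed and trivial in
$H_1(\overline{\Omega};\Z/2)$, so its lifts to a double cover are closed. Thus
$q$ is closed and $z=h^{-1}zh$.
\end{proof}

\section{Examples}

\noindent{\bf Example 5.1}: The Burns, Karrass, Solitar group\\
In the group $\langle a,b,t\,|\,[a,b],\,tat^{-1}=b\rangle$ of \cite{bks}, the
elements $a$ and $b$ are conjugate. By Propositions \ref{iff} and \ref{two} the
least index of a subgroup satisfying the strongest Tits alternative is 2, as was
found in \cite{but}.

\medskip
\noindent{\bf Example 5.2}: The Gersten group\\
For
\[G=\langle a,b,s,t\,|\,[a,b],\ sas^{-1}=a^{-1}b^2,\ tat^{-1}=b\rangle\]
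the subgroup obtained in \cite{but} has index 4. In Lemma \ref{aff} we can take
\[\rho(a)=\begin{pmatrix}1\\0\end{pmatrix},\quad
\rho(b)=\begin{pmatrix}0\\1\end{pmatrix},\quad
\rho(t)=P=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\quad \rho(s)=P^2.\]
The six vectors $\pm(1,0),\pm(0,1),\pm(-1,2)$ are distinct modulo 3, and $P$ has
order 3 modulo 3. So the proof of Proposition \ref{cong}, with $n=3$, gives a
subgroup of index 3 satisfying the strongest Tits alternative. As $a$, $b$ and
$a^{-1}b^2$ are conjugate, Proposition \ref{iff} shows that no smaller index is
possible.

\end{document}
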